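\documentclass[11pt]{amsart}
\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{remark}[thm]{Remark}
\newcommand{\bb}[1]{\mathbb{#1}}
\newcommand{\cl}[1]{\mathcal{#1}}
\newcommand{\Tr}{\operatorname{Tr}}

\begin{document}
\title[Decomposable Maps and Injectivity]
{Decomposable Maps and Injectivity of $C^*$-algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove the converse of Wittstock's decomposition theorem for small
$C^*$-algebras, a class that contains every unital $C^*$-algebra on a separable
Hilbert space. Such an algebra is injective if the decomposable and completely
bounded norms of maps into it agree. A small $AW^*$-algebra is injective as soon
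as every completely bounded map into it from the compact operators is
decomposable. Finite dimensional domains do not suffice: the generic dynamics
factor, which is not injective, has the weak expectation property.
\end{abstract}
\maketitle

\section{Introduction}
Let $u:A\to B$ be a linear map between $C^*$-algebras. The simplest reason for
$u$ to be completely bounded is that it is a linear combination of completely
positive maps, in which case it is called {\em decomposable}. Equivalently, there
are completely positive maps $\phi_1,\phi_2:A\to B$ for which
\begin{equation}\label{eq:dec}
a\longmapsto\begin{pmatrix}\phi_1(a)&u(a)\\u(a^*)^*&\phi_2(a)\end{pmatrix}
\end{equation}
is completely positive. The infimum of $\max\{\|\phi_1\|,\|\phi_2\|\}$ is
Haagerup's norm $\|u\|_{dec}$, and it dominates $\|u\|_{cb}$. The whole
difficulty is that $\phi_1$ and $\phi_2$ must take their values in $B$. When $B$
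is injective, Wittstock's decomposition theorem \cite{Wi}, in the form given in
\cite[Chapter 8]{Pa} and \cite{Ha}, says that every completely bounded map into
$B$ is decomposable and that $\|u\|_{dec}=\|u\|_{cb}$. The converse problem asks
whether this forces $B$ to be injective.

Haagerup \cite{Ha} proved that it does when $B$ is a von Neumann algebra. In that
case decomposability alone is enough. So is equality of the norms for maps from
the algebras $\ell^\infty_n$, and Okayasu \cite{Ok} has recently shown that $n=3$
suffices. For $C^*$-algebras, Huruya proved the converse when $B$ is separable
\cite{Hu3} and, under a norm condition, when $B$ is commutative \cite{Hu2}. He
also found a non-injective commutative algebra into which every completely
bounded map is decomposable \cite{Hu1}, so that some hypothesis on the norms or
on $B$ is needed. See also Smith and Williams \cite{SmW}. As far as we know, the
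problem has remained open for $C^*$-algebras on a separable Hilbert space, and
even for monotone complete factors. Haagerup's proof relies on normal states, and
these algebras may have none.

In this paper we solve the problem for {\em small} $C^*$-algebras, that is, those
admitting a unital complete isometry into the operators on a separable Hilbert
space \cite{SW1}. This class contains all separably represented unital
$C^*$-algebras, their injective envelopes and regular completions, and
$2^{2^{\aleph_0}}$ monotone complete factors that are not von Neumann algebras
\cite{SW1}. We prove that a small $C^*$-algebra is injective if the two norms
agree for all maps into it (Theorem~\ref{th:main}). For a small $AW^*$-algebra we
need only that every completely bounded map from the compact operators be
decomposable (Theorem~\ref{th:aw}). We do not settle the problem for algebras
that are not small.

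The main tool is the injective envelope $I(B)$. Its rigidity implies that a
positive element is determined by the matrices over $B$ that dominate it. We
encode these matrices in a single completely bounded map into $B$, and we recover
the element, up to a bounded factor, from any decomposition of that map.

Finally, we show that the finite dimensional form of Haagerup's theorem does not
survive. The generic dynamics factor has the weak expectation property, and the
two norms agree for all maps into it from finite dimensional $C^*$-algebras,
although it is not injective. The regular monotone completion of every separable
$C^*$-algebra has the same two properties.

\section{Matricial Upper Bounds}
In this section we collect what we need about the injective envelope. Throughout,
$B$ is a unital $C^*$-algebra, and $\cl K$ denotes the compact operators on
$\ell^2$, with matrix units $e_{ij}$. We abbreviate ``completely positive'' to
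c.p.\ and ``unital completely positive'' to u.c.p. From \cite[Section 1]{Ha} we
recall that the decomposable maps form a Banach space under $\|\cdot\|_{dec}$,
and that for self-adjoint $u$,
$$\|u\|_{dec}=\inf\{\|\phi\|:\ \phi+u\text{ and }\phi-u\text{ are c.p.}\}.$$

The injective envelope $I(B)$ is an injective, hence monotone complete,
$C^*$-algebra that contains $B$ as a unital subalgebra \cite{H1}, \cite[Chapter
15]{Pa}. It is {\em rigid}: the only u.c.p.\ map of $I(B)$ into itself that fixes
$B$ is the identity. It is also {\em essential}: a u.c.p.\ map on $I(B)$ that is
completely isometric on $B$ is completely isometric. In a monotone
$\sigma$-complete $C^*$-algebra, suprema of bounded increasing sequences are
preserved by sums and by the maps $x\mapsto bxb^*$ \cite[Chapter 2]{SW2}. We use
this without further comment.

\begin{defn}
We call $B$ {\em small} if there is a unital complete isometry of $B$ into
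$B(\cl H)$ for some separable Hilbert space $\cl H$.
\end{defn}

Such a map is a complete order embedding. If $B$ is small, then so is $I(B)$, by
essentiality. So is $zB$ for every non-zero central projection $z$, since
$x\mapsto x+\omega(x)(1-z)$ embeds $zB$ in $B$ for any state $\omega$ of $zB$. A
small algebra has a sequence of states $(\omega_k)$ with
$\|x\|=\sup_k\omega_k(x)$ for all $x\ge0$. In particular, it has no uncountable
family of non-zero orthogonal projections.

A self-adjoint element of $I(B)$ need not be the infimum of the elements of $B$
above it; compare \cite{H2}. The next result shows that this is repaired by
passing to matrices.

\begin{prop}\label{pr:order}
Let $g,y\in I(B)$ be self-adjoint. Suppose that $y\otimes1_n\le G$ whenever
$n\ge1$, $G\in M_n(B)$ and $g\otimes1_n\le G$. Then $y\le g$.
\end{prop}
\begin{proof}
Represent $I(B)$ faithfully and unitally on a Hilbert space $\cl H$. Let $\cl C$
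be the set of operators $\Psi(g)$, where $\Psi:I(B)\to B(\cl H)$ is u.c.p.\ and
fixes $B$. This set is convex and compact in the weak operator topology. It is
enough to find such a $\Psi$ with $y\le\Psi(g)$. Indeed, if $Q$ is a u.c.p.\
projection of $B(\cl H)$ onto $I(B)$, then $y=Q(y)\le Q\Psi(g)=g$ by rigidity.

Suppose that there is none. Separating $y$ from the closed convex set
$\cl C-B(\cl H)_+$, we obtain $\xi_1,\dots,\xi_n\in\cl H$ with
\begin{equation}\label{eq:sep}
\sum_i\langle y\xi_i,\xi_i\rangle>\sum_i\langle c\xi_i,\xi_i\rangle
\qquad\text{for all }c\in\cl C.
\end{equation}
Set $f(G):=\sum_{i,j}\langle G_{ij}\xi_j,\xi_i\rangle$ for $G\in M_n(B)$. By the
Hahn-Banach theorem, $f$ extends to a positive functional $\tilde f$ on
$M_n(I(B))$ with
$$\tilde f(g\otimes1_n)=\inf\{f(G):\ G\in M_n(B),\ G\ge g\otimes1_n\}.$$
By hypothesis, this number is at least $\sum_i\langle y\xi_i,\xi_i\rangle$.

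The GNS construction gives a unital representation $\sigma$ of $I(B)$ and vectors
$\zeta_1,\dots,\zeta_n$ with
$\tilde f(X)=\sum_{i,j}\langle\sigma(X_{ij})\zeta_j,\zeta_i\rangle$. The formula
$V(\sum_jb_j\xi_j):=\sum_j\sigma(b_j)\zeta_j$, for $b_j\in B$, defines a partial
isometry whose initial projection $P$ commutes with $B$, and $Vb=\sigma(b)V$ for
$b\in B$. Hence
$$\Psi(x):=V^*\sigma(x)V+(1-P)x(1-P)$$
is u.c.p.\ and fixes $B$. Since
$\sum_i\langle\Psi(g)\xi_i,\xi_i\rangle=\tilde f(g\otimes1_n)$, this contradicts
\eqref{eq:sep}.
\end{proof}

When $B$ is small, countably many upper bounds suffice, and isometries allow us
to combine them into one inequality.

\begin{cor}\label{co:seq}
Let $B$ be small and contain a sequence of isometries with orthogonal ranges. Let
$g\in I(B)$ be positive and invertible. Then there is a sequence $(x_i)$ in $B$
such that, for $y\in I(B)_+$ and $c>0$,
$$y\le cg\quad\text{if and only if}\quad
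\sum_{i\le N}x_iyx_i^*\le c\ \text{ for all }N.$$
\end{cor}
\begin{proof}
Regard $I(B)$ as an operator system on a separable Hilbert space $\cl H$. For
each $G\in M_n(B)$ with $G\ge g\otimes1_n$, the set of self-adjoint
$T\in B(\cl H)$ with $T\otimes1_n\not\le G$ is open in the weak operator
topology. Since $B(\cl H)_{sa}$ is a countable union of compact metrizable sets,
countably many of these open sets have the same union as all of them. By
Proposition~\ref{pr:order}, there are therefore matrices $G_j\in M_{n_j}(B)$,
$j\ge1$, such that a self-adjoint $y\in I(B)$ satisfies $y\le g$ if and only if
$y\otimes1_{n_j}\le G_j$ for all $j$.

Index the isometries as $s_{j,l}$, $1\le l\le n_j$, and set
$\theta_j(X):=\sum_{l,l'}s_{j,l}X_{ll'}s_{j,l'}^*$. These are injective
$*$-homomorphisms $M_{n_j}(I(B))\to I(B)$ with mutually orthogonal ranges. Put
$x_{j,k}:=\sum_ls_{j,l}(G_j^{-1/2})_{lk}$. Then
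$$\sum_{k\le n_j}x_{j,k}\,y\,x_{j,k}^*
=\theta_j\big(G_j^{-1/2}(y\otimes1_{n_j})G_j^{-1/2}\big).$$
Thus all finite sums of the terms $x_{j,k}yx_{j,k}^*$ are at most $c$ exactly
when $y\otimes1_{n_j}\le cG_j$ for all $j$. Enumerating the $x_{j,k}$ gives the
sequence.
\end{proof}

\section{Decomposable Maps into $AW^*$-algebras}
In this section we extend Haagerup's theorem to small $AW^*$-algebras. If every
completely bounded map $\cl K\to B$ is decomposable, then by the open mapping
theorem there is a constant $C>1$ such that
\begin{equation}\label{eq:C}
\|u\|_{dec}<C\quad\text{for every complete contraction }u:\cl K\to B.
\end{equation}
This condition passes to central summands, so we may treat the types separately.
We begin with the properly infinite case.

\begin{prop}\label{pr:inf}
A small, properly infinite $AW^*$-algebra $B$ that satisfies \eqref{eq:C} is
injective.
\end{prop}
\begin{proof}
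The algebra $B$ contains a sequence of isometries with orthogonal ranges, and it
is monotone $\sigma$-complete by the theorem of Christensen and Pedersen
\cite{CP}. Let $h\in I(B)$ be self-adjoint and set $g:=e^{-h}$. Let $(x_i)$ and
$(y_j)$ be the sequences given by Corollary~\ref{co:seq} for $g$ and $g^{-1}$,
respectively. Define
$$u(e_{ij}):=x_iy_j^*\in B.$$
For $a\in M_N$, we may compute in $I(B)$ that
$$u(a)=\begin{pmatrix}x_1g^{1/2}&\cdots&x_Ng^{1/2}\end{pmatrix}(1\otimes a)
\begin{pmatrix}y_1g^{-1/2}&\cdots&y_Ng^{-1/2}\end{pmatrix}^*.$$
Both rows are contractions, so $u$ extends to a complete contraction
$\cl K\to B$. Choose $\phi_1,\phi_2:\cl K\to B$ as in \eqref{eq:dec}, with norms
at most $C$.

Let $\xi_N$ be the column with entries $x_1,\dots,x_N$, and let $P_N\in M_N(B)$
be the invertible matrix $(\phi_1(e_{ik}))_{i,k\le N}+
\operatorname{diag}(2^{-1},\dots,2^{-N})$. Applying \eqref{eq:dec} to a positive
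matrix $(e_{ik})$ of sufficiently large size and compressing, we find that
\begin{equation}\label{eq:choi}
\begin{pmatrix}P_N&\xi_Ny_j^*\\y_j\xi_N^*&\phi_2(e_{jj})\end{pmatrix}\ge0
\qquad\text{for all }N,j.
\end{equation}
Set $t_N:=\xi_N^*P_N^{-1}\xi_N\in B$. This is the least $t$ for which
$\left(\begin{smallmatrix}P_N&\xi_N\\\xi_N^*&t\end{smallmatrix}\right)\ge0$, and
so the sequence $(t_N)$ is increasing. Taking the Schur complement in
\eqref{eq:choi} gives $y_jt_Ny_j^*\le\phi_2(e_{jj})$. The partial sums of
$\sum_j\phi_2(e_{jj})$ are at most $C$, and hence $t_N\le Cg^{-1}$. Let $t$ be
the supremum of $(t_N)$ in $B$. Then also $y_jty_j^*\le\phi_2(e_{jj})$ for all
$j$, and so $t\le Cg^{-1}$.

For $\delta>0$, the row $(t+\delta)^{-1/2}\xi_N^*P_N^{-1/2}$ is a contraction,
since $t_N\le t$. Hence $\xi_N(t+\delta)^{-1}\xi_N^*\le P_N$. Adding the diagonal
entries, we get
$$\sum_{i\le N}x_i(t+\delta)^{-1}x_i^*\le C+1\qquad\text{for all }N,$$
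and therefore $(t+\delta)^{-1}\le(C+1)g$. Inverting and letting $\delta\to0$, we
arrive at
$$(C+1)^{-1}e^h\le t\le Ce^h.$$
The logarithm is operator monotone, so $\|\log t-h\|\le\log(C+1)$. Thus every
self-adjoint element of $I(B)$ lies within distance $\log(C+1)$ of $B$. Replacing
$h$ by large multiples of $h$ shows that $I(B)=B$.
\end{proof}

We turn to the case where $B$ has type $\mathrm{II}_1$. Write $Z=C(\Omega)$ for
the center and $D$ for the $Z$-valued dimension function. We use the following
facts from \cite{Be2}. The function $D$ is completely additive, hence countably
subadditive, and $D(e)\le D(f)$ if and only if $e\precsim f$. For every $n$, the
identity is a sum of $n$ equivalent projections. A bounded family of elements
supported on orthogonal central projections has a sum in $B$. So does a family of
partial isometries with orthogonal initial projections and orthogonal final
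projections.

We cannot assume that $D$ extends to a linear trace. The next lemma is a variant
of Wright's theorem \cite{Wr} that a finite $AW^*$-factor with a faithful state
is a von Neumann algebra.

\begin{lem}\label{le:trace}
A small $AW^*$-algebra $B$ of type $\mathrm{II}_1$ has a tracial state.
\end{lem}
\begin{proof}
Suppose not, so that $B^{**}$ is properly infinite. We claim that for every state
$\omega$ of $B$ and every $\epsilon>0$ there is a projection $e\in B$ with
$D(e)\le\epsilon$ and $\omega(e)>1/2$.

Fix $n\ge4/\epsilon$. Write the identity of $B^{**}$ as the sum of an infinite
sequence of equivalent projections, and let $p$ be a finite partial sum with
$\omega(p)>3/4$. There are unitaries $v_1,\dots,v_n\in B^{**}$ such that the
projections $v_ipv_i^*$ are orthogonal. Set $a:=\sum_i i\,v_ipv_i^*$. Choose
continuous functions $0\le f_i\le1$ with $f_i(i)=1$ and with support in
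$(i-\frac12,i+\frac12)$. Then $v_i^*f_i(a)v_i=p$. By Kaplansky's density theorem
there are a self-adjoint $a'\in B$ and unitaries $u_i\in B$ with
$\omega(u_i^*f_i(a')u_i)>3/4$ for all $i$.

The range projections $e_i\in B$ of the $f_i(a')$ are orthogonal, so
$\omega(D(e_i))\le1/n$ for some $i$. Choose a central projection $z$ with
$zD(e_i)\le\epsilon$ and $\epsilon(1-z)\le D(e_i)$. Then $\omega(1-z)\le1/4$, and
$e:=zu_i^*e_iu_i$ proves the claim.

Now let $(\omega_k)_{k\ge1}$ be states that determine the norm on $B_+$. Choose
projections $e_k$ with $D(e_k)\le2^{-k-1}$ and $\omega_k(e_k)>1/2$. The
projection $f:=1-\bigvee_ke_k$ has $D(f)\ge1/2$, while $\omega_k(f)<1/2$ for all
$k$. This is a contradiction.
\end{proof}

The first half of the next proof is Haagerup's tensor power argument
\cite[Section 2]{Ha}, carried out at each point of $\Omega$.

\begin{lem}\label{le:hyper}
Let $B\subseteq B(\cl H)$ be a small $AW^*$-algebra of type $\mathrm{II}_1$ that
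satisfies \eqref{eq:C}. Then there is a u.c.p.\ map $\tau:B(\cl H)\to Z$ such
that $\tau(bx)=\tau(xb)$ for all $b\in B$ and $x\in B(\cl H)$, and
$\tau(e)=D(e)$ for all projections $e\in B$.
\end{lem}
\begin{proof}
Let $z\ne0$ be a central projection and let $u_1,\dots,u_n$ be unitaries of $zB$.
Define $T:\ell^\infty_n\to B$ by $T(\delta_i):=u_i$. If $\phi_1,\phi_2$ are as in
\eqref{eq:dec} for $T$, then
$2z\le u_i^*\phi_1(\delta_i)u_i+z\phi_2(\delta_i)$. Summing, and applying the
tracial state of $zB$ given by Lemma~\ref{le:trace}, we get $\|T\|_{dec}\ge n$.
On the other hand, Haagerup's Cauchy-Schwarz inequality
$$\Big\|\sum_i v_i\otimes u_i\Big\|^2\le
\Big\|\sum_i v_i\otimes\bar v_i\Big\|\,\Big\|\sum_i u_i\otimes\bar u_i\Big\|$$
for the minimal tensor norm gives
$\|T\|_{cb}^2\le n\|\sum_iu_i\otimes\bar u_i\|$. Since $\ell^\infty_n$ is the
range of a c.p.\ contractive projection on $\cl K$, we have
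$\|T\|_{dec}\le C\|T\|_{cb}$. Hence
$\|\sum_iu_i\otimes\bar u_i\|\ge n/C^2$. Applying this to the $n^m$ products of
length $m$ and taking $m$-th roots, we obtain
$\|\sum_iu_i\otimes\bar u_i\|=n$.

Take $u_1=z$. The last equality gives unit vectors $X_k$ in the Hilbert-Schmidt
class of $z\cl H$ with $\|u_iX_ku_i^*-X_k\|_2\to0$ for all $i$. A cluster point
of the states $x\mapsto\Tr(X_k^*xX_k)$ is supported on $z$ and is invariant under
conjugation by each $u_i$. Fix $\chi\in\Omega$. Let $z$ decrease through the
central projections with $z(\chi)=1$, and let the $u_i$ run through the cut-downs
of larger and larger finite sets of unitaries of $B$. By compactness we obtain a
state $\rho_\chi$ of $B(\cl H)$ which is evaluation at $\chi$ on $Z$, and which
satisfies $\rho_\chi(bx)=\rho_\chi(xb)$ for $b\in B$ and $x\in B(\cl H)$.

Let $e\in B$ be a projection with $D(e)(\chi)<k/n\le1$. Write $1=p_1+\dots+p_n$
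with equivalent projections $p_i$. For some central projection $z$ with
$z(\chi)=1$ we have $ze\precsim p_1+\dots+p_k$, and so $\rho_\chi(e)\le k/n$.
Thus $\rho_\chi(e)\le D(e)(\chi)$. The same holds for $1-e$, so we have equality.
Finally, $Z$ is injective, so there is a u.c.p.\ projection
$\kappa:\ell^\infty(\Omega)\to Z$. Set
$\tau(x):=\kappa(\chi\mapsto\rho_\chi(x))$.
\end{proof}

It remains to prove a Radon-Nikodym theorem for $\tau$. The completeness argument
below is the one that underlies Berberian's regular ring \cite{Be1}.

\begin{prop}\label{pr:fin}
A small $AW^*$-algebra $B$ of type $\mathrm{II}_1$ that satisfies \eqref{eq:C} is
injective.
\end{prop}
\begin{proof}
Let $\tau$ be as in Lemma~\ref{le:hyper}. It is faithful on $B$, because every
non-zero positive element dominates a positive multiple of a non-zero projection.
It is the identity on $Z$. For $\chi\in\Omega$, let $N_\chi$ be the von Neumann
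algebra generated by $B$ in the GNS representation of the trace
$\tau_\chi:=\tau(\cdot)(\chi)$, and let $\|\cdot\|_\chi$ be its $L^2$-norm.

Fix $x\in B(\cl H)$ with $0\le x\le1$. The functional $b\mapsto\tau(xb)(\chi)$ on
$B$ lies between $0$ and $\tau_\chi$, since $\tau(xb^*b)=\tau(bxb^*)$. So it
equals $\tau_\chi(x_\chi\,\cdot)$ for some $x_\chi\in N_\chi$ with
$0\le x_\chi\le1$. We shall find one element of $B$ whose image in every $N_\chi$
is $x_\chi$.

The bounded function
$$\nu(\chi):=\|x_\chi\|_\chi^2=
\sup_{b\in B_{sa}}\big(2\tau(xb)-\tau(b^2)\big)(\chi)$$
is lower semicontinuous, so by Baire's theorem it is continuous at a dense set of
points. For $b\in B_{sa}$, the function $\chi\mapsto\|x_\chi-b\|_\chi^2$ differs
from $\nu$ by a continuous function. Let $\delta>0$. By Kaplansky's density
theorem, each point of continuity of $\nu$ has a clopen neighborhood on which
$\|x_\chi-b\|_\chi<\delta$ for some $b\in B$ with $0\le b\le1$. A maximal disjoint
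family of clopen sets with this property has dense union. Adding the corresponding
central cut-downs gives one $b$ with $0\le b\le1$ and
$\|x_\chi-b\|_\chi\le\delta$ on a dense set. By lower semicontinuity this holds
on all of $\Omega$. Hence there are $b_k\in B$ with $0\le b_k\le1$ and
$\sup_\chi\|x_\chi-b_k\|_\chi\to0$.

By the Powers-St{\o}rmer inequality, the unitaries
$u_k:=b_k+i(1-b_k^2)^{1/2}$ form a Cauchy sequence for
$\sup_\chi\|\cdot\|_\chi$. Passing to a subsequence, we may assume that
$d_k:=u_{k+1}-u_k$ satisfies $\tau(d_k^*d_k)\le8^{-k}$. Let $q_k\in B$ be the
range projection of $(d_k^*d_k-4^{-k})_+$. Then $D(q_k)\le2^{-k}$ and
$\|d_k(1-q_k)\|\le2^{-k}$. The projections $f_m:=1-\bigvee_{k\ge m}q_k$ increase,
and $D(1-f_m)\le2^{1-m}$.

The norm limits $w_m:=\lim_ku_kf_m$ exist, with $w_m^*w_m=f_m$ and
$w_{m+1}f_m=w_m$. Put $f_0:=0$. The partial isometries $w_m(f_m-f_{m-1})$ have
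orthogonal initial projections and orthogonal final projections. Their sum
$w\in B$ satisfies $wf_m=w_m$ for all $m$, and so
$$\|w-u_k\|_\chi\le\|w_k-u_kf_k\|+2\|1-f_k\|_\chi\longrightarrow0.$$
Thus the real part of $w$ has image $x_\chi$ in every $N_\chi$. It is positive,
since these representations are jointly faithful.

It follows that for every $x\in B(\cl H)$ there is a unique $E(x)\in B$ with
$\tau(E(x)b)=\tau(xb)$ for all $b\in B$, and that $E$ is positive. By uniqueness,
$E$ is a $B$-bimodule map that fixes $B$. So it is a conditional expectation of
$B(\cl H)$ onto $B$.
\end{proof}

\begin{thm}\label{th:aw}
A small $AW^*$-algebra $B$ is injective if and only if every completely bounded
map $\cl K\to B$ is decomposable.
\end{thm}
\begin{proof}
Necessity is Wittstock's theorem. Conversely, write $B$ as the direct sum of a
finite algebra of type I, an algebra of type $\mathrm{II}_1$ and a properly
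infinite algebra. The first is a product of matrix algebras over commutative
$AW^*$-algebras, and so is injective. The other two are injective by
Propositions~\ref{pr:fin} and~\ref{pr:inf}.
\end{proof}

\section{A Converse to Wittstock's Theorem}
We now drop the assumption that $B$ is an $AW^*$-algebra, and show that it
follows from equality of the norms. In the next two results we assume that
\begin{equation}\label{eq:iso}
\|u\|_{dec}=\|u\|_{cb}\quad\text{for every completely bounded }u:A\to B
\text{ with }A\text{ separable.}
\end{equation}
For $Y\in M_2(B)$ we write $\Tr Y:=Y_{11}+Y_{22}\in B$.

\begin{lem}\label{le:major}
Assume \eqref{eq:iso}. Let $(W_N)$ be an increasing sequence in $M_2(B)_+$ with
$\Tr W_N\le1$, and let $\epsilon>0$. Then there is $Y\in M_2(B)$ with $Y\ge W_N$
for all $N$ and $\Tr Y\le1+\epsilon$.
\end{lem}
\begin{proof}
Put $W_0:=0$, and let $\psi_i:M_2\to B$ be the c.p.\ map with Choi matrix
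$W_i-W_{i-1}$. Then $\sum_{i\le N}\psi_i(1)\le1$. Let $A$ be the $C^*$-algebra of
convergent sequences in $M_2$, and define
$$u((a_k)):=\frac12\sum_{i\ge1}\psi_i(a_{2i}-a_{2i-1}).$$
Each map $(d_i)\mapsto\sum_{i\le N}\psi_i(d_i)$ is a c.p.\ contraction, and
$a_{2i}-a_{2i-1}\to0$. Hence the series converges in norm, and $u$ is a
self-adjoint complete contraction.

Choose $\phi:A\to B$ with $\phi\pm u$ c.p.\ and $\|\phi\|\le1+\epsilon$. The
restrictions of $\phi$ to the coordinates $2i-1$ and $2i$ both dominate
$\psi_i/2$ in the c.p.\ order. So the restriction of $\phi$ to the constant
sequences dominates $\sum_{i\le N}\psi_i$ for every $N$. Let $Y$ be its Choi
matrix.
\end{proof}

For $b\in B_+$, let $r(b)$ denote the range projection of $b$ in $I(B)$. It is
the supremum of the increasing sequence $b(b+1/n)^{-1}$ in $B$. For $x\in I(B)$
we have $bx=0$ if and only if $r(b)x=0$.

\begin{prop}\label{pr:baer}
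A small $C^*$-algebra $B$ that satisfies \eqref{eq:iso} is an $AW^*$-algebra.
\end{prop}
\begin{proof}
Suppose first that $b,b'\in B_+$ and $bb'=0$, and let $\epsilon>0$. Apply
Lemma~\ref{le:major} to the diagonal matrices formed from the two sequences that
increase to $r(b)$ and $r(b')$. The entry $y:=Y_{11}\in B$ then satisfies
\begin{equation}\label{eq:between}
r(b)\le y\le1+\epsilon-r(b').
\end{equation}
In particular, if $r(b)+r(b')=1$, then $r(b)\in B$. For $a\in B_{sa}$ and
$\lambda\in\bb R$, the projections $1-r((a-\lambda)_+)-r((a-\lambda)_-)$ are
mutually orthogonal, so all but countably many of them vanish. Hence
$r((a-\lambda)_+)\in B$ for all but countably many $\lambda$.

Now let $\cl N$ be the right annihilator in $B$ of a subset $\cl X\subseteq B$.
We must show that $\cl N$ is generated by a projection. In $I(B)$, set
$$e:=\bigvee_{x\in\cl X}r(x^*x),\qquad f:=\bigvee_{x\in\cl N}r(xx^*).$$
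Then $ef=0$, and $\cl N=\{x\in B:ex=0\}=\{x\in B:fx=x\}$. So it is enough to show
that $f\in B$. Since $I(B)$ has no uncountable orthogonal family of non-zero
projections, both suprema are attained on countable subfamilies. Thus $e=r(b)$
and $f=r(b')$ for some $b,b'\in B_+$.

Choose $y$ as in \eqref{eq:between} with $3\epsilon=20^{-2}$. Choose
$\lambda\in(\frac13,\frac23)$ such that $p_0:=r((y-\lambda)_+)$ lies in $B$, and
put $q_0:=1-p_0$. Then $p_0\le3y$ and $q_0\le3(1+\epsilon-y)$. Compressing by $f$
and by $e$ gives
$$\|p_0f\|\le1/20,\qquad\|q_0e\|\le1/20.$$
We shall perturb $q_0$ to a projection that is exactly orthogonal to $e$.

We claim that if $q\in B$ is a projection and $\|q e\|\le\delta$, where
$0<\delta\le1/20$, then there is a projection $q'\in B$ with
$\|q'e\|\le\delta/2$ and $\|q'-q\|\le8\delta$. Put $p:=1-q$, and let $v$ be the
column with entries $q/\delta$ and $p$. For $0\le a\le e$ we have
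$\Tr(vav^*)\le q+p=1$. Apply Lemma~\ref{le:major} to
$W_N:=vb(b+1/N)^{-1}v^*$. We obtain $Y\in M_2(B)$ with $\Tr Y\le1+\delta^2$ such
that $R:=Y-vev^*$ is positive in $M_2(I(B))$. Then $\|R_{11}\|\le2$ and
$R_{22}\le1+\delta^2-pep$. The element $s:=epe$ satisfies
$(1-\delta^2)e\le s\le e$, and so
$$epR_{22}pe\le s(1+\delta^2-s)\le2\delta^2.$$
Since $R\ge0$, it follows that $\|R_{12}pe\|\le2\delta$.

Set $z:=\delta qY_{12}p\in B$, so that $\|z\|\le2\delta$. As
$Y_{12}=qep/\delta+R_{12}$, we have $ze=qes+\delta qR_{12}pe$. Hence
$$\|(q-z)e\|\le\delta^3+2\delta^2\le\delta/2.$$
The element $w:=(1+zz^*)^{-1/2}(q-z)$ satisfies $ww^*=q$ and
$\|w-q\|\le\|z\|+\|z\|^2/2\le4\delta$. Thus $q':=w^*w$ proves the claim.

Iterating the claim from $q_0$, with $\delta=2^{-k}/20$ for $k=0,1,2,\dots$, gives
a norm convergent sequence of projections in $B$. Its limit $q_\infty$ satisfies
$eq_\infty=0$ and $\|q_\infty-q_0\|\le16/20$. So $q_\infty\in\cl N$, whence
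$q_\infty\le f$, and
$$\|f-q_\infty\|=\|(1-q_\infty)f\|\le\|p_0f\|+16/20<1.$$
Therefore $f=q_\infty\in B$.
\end{proof}

We can now state the main result.

\begin{thm}\label{th:main}
Let $B$ be a small $C^*$-algebra, for instance a unital $C^*$-algebra of
operators on a separable Hilbert space. Then the following are equivalent:
\begin{enumerate}
\item $B$ is injective;
\item $\|u\|_{dec}=\|u\|_{cb}$ for every $C^*$-algebra $A$ and every completely
bounded map $u:A\to B$;
\item the same holds for every separable $C^*$-algebra $A$;
\item $B$ is an $AW^*$-algebra and every completely bounded map $\cl K\to B$ is
decomposable.
\end{enumerate}
\end{thm}
\begin{proof}
Wittstock's theorem shows that (1) implies (2), which clearly implies (3). By
Proposition~\ref{pr:baer}, (3) implies (4), and by Theorem~\ref{th:aw}, (4)
implies (1).
\end{proof}

\begin{ex}
The equality in (2) cannot be weakened to $\|u\|_{dec}\le2\|u\|_{cb}$, and the
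first condition in (4) cannot be omitted. This is the phenomenon found by Huruya
\cite{Hu1}, and it already occurs on a separable Hilbert space.

Let $\cl U$ and $\cl V$ be free ultrafilters on $\bb N$, let
$S\in\cl U\setminus\cl V$, and set
$B:=\{f\in\ell^\infty:\lim_{\cl U}f=\lim_{\cl V}f\}$. A conditional expectation
of $\ell^\infty$ onto $B$ would be a $c_0$-module map, and hence the identity. So
$B$ is not injective. The map
$$P(f):=f+(\lim\nolimits_{\cl V}f)1_S+(\lim\nolimits_{\cl U}f)1_{\bb N\setminus S}$$
sends $\ell^\infty$ into $B$, has norm $2$, and $P-\mathrm{id}$ is c.p. If
$u:A\to B$ is completely bounded, choose $\phi_1,\phi_2:A\to\ell^\infty$ by
Wittstock's theorem. Then $P\phi_1$ and $P\phi_2$ show that
$\|u\|_{dec}\le2\|u\|_{cb}$.
\end{ex}

\section{Finite Dimensional Domains}
In this section we show that the algebra $\cl K$ in Theorem~\ref{th:aw} cannot be
replaced by the finite dimensional algebras, even if the norms are assumed to be
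equal. Recall that $B\subseteq B(\cl H)$ has Lance's {\em weak expectation
property} if the inclusion $B\to B^{**}$ extends to a c.p.\ contraction on
$B(\cl H)$. For von Neumann algebras this is equivalent to injectivity.

We construct approximate expectations by summing a series of cut-downs along a
quasicentral approximate unit, in the manner of \cite{Ar}.

\begin{lem}\label{le:step}
Let $\cl S\subseteq B(\cl H)$ be a separable unital $C^*$-algebra and let $\pi$
be an irreducible representation of $\cl S$ on $\cl L$. Let $F\subseteq\cl S$ be
finite, $\zeta\in\cl L$ and $\epsilon>0$. Then there are a c.p.\ map
$\Phi:B(\cl H)\to\cl S$ and a positive contraction $k\in\cl S$ such that
$$\Phi(1)+k^2\le1,\qquad\|\pi(k)\zeta\|<\epsilon,\qquad
\|\Phi(a)+kak-a\|<\epsilon\quad(a\in F).$$
\end{lem}
\begin{proof}
Fix an orthonormal basis of $\cl L$, with matrix units $E_{lm}$, and let $p_n$ be
the projection onto the span of the first $n$ basis vectors. Extend
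$a\mapsto p_n\pi(a)p_n$ to a u.c.p.\ map $\sigma:B(\cl H)\to M_n$. By Kaplansky's
density theorem there are contractive rows $(c_1,\dots,c_n)$ over $\cl S$ whose
images under $\pi$ tend strong$^*$ to $(E_{11},\dots,E_{n1})$. The maps
$x\mapsto\sum_{l,m}\sigma(x)_{lm}c_lc_m^*$ are c.p.\ contractions into $\cl S$,
and under $\pi$ their values at $a\in\cl S$ tend to $p_n\pi(a)p_n$. As $\cl L$ is
separable, we obtain a sequence of c.p.\ contractions
$\Psi_i:B(\cl H)\to\cl S$ with $\pi(\Psi_i(a)-a)\to0$ strong$^*$ for $a\in F$.

Let $\cl J$ be the $C^*$-algebra of bounded sequences $(x_i)$ in $\cl S$ with
$\pi(x_i)\to0$ strong$^*$. It is an ideal in $\cl J+\cl S$, where $\cl S$ is
embedded as the constant sequences. So it has a quasicentral approximate unit
\cite{Ar}. Given $\eta>0$, we can therefore find $(q_i)\in\cl J$ with
$0\le q_i\le1$ such that, for all $i$ and all $a\in F$,
$$\|(1-q_i)(\Psi_i(a)-a)\|<\eta,\qquad\|q_ia-aq_i\|<\eta.$$
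Set $h:=1-q_i$, $k:=(1-h^2)^{1/2}$ and $\Phi:=h\Psi_i(\cdot)h$. Then
$\Phi(1)+k^2\le1$. If $\eta$ is small enough, then $\Phi(a)+kak$ is within
$\epsilon$ of $a$ for all $a\in F$, whatever the value of $i$. Since
$k^2\le2q_i$, we also have $\|\pi(k)\zeta\|<\epsilon$ for large $i$.
\end{proof}

\begin{defn}
Let $\cl S$ be a separable unital $C^*$-subalgebra of a monotone
$\sigma$-complete $C^*$-algebra $B$. We call a countable family $(\pi_j)$ of
irreducible representations of $\cl S$ {\em sufficient} if the following holds.
Whenever $(a_m)$ is a decreasing sequence in $\cl S_+$ and $\pi_j(a_m)\to0$
strongly for every $j$, the infimum of $(a_m)$ in $B$ is $0$.
\end{defn}

\begin{prop}\label{pr:wep}
Let $B\subseteq B(\cl H)$ be monotone $\sigma$-complete. Suppose that every
finite subset of $B$ lies in a separable unital $C^*$-subalgebra with a
sufficient family of irreducible representations. Then there is a net of c.p.\
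contractions $\Theta_\alpha:B(\cl H)\to B$ with $\|\Theta_\alpha(b)-b\|\to0$ for
all $b\in B$. Consequently, $B$ has the weak expectation property, and
$\|u\|_{dec}=\|u\|_{cb}$ for every map $u$ from a finite dimensional
$C^*$-algebra into $B$.
\end{prop}
\begin{proof}
Let $F$ be a finite set of positive contractions in $B$ and let $\epsilon>0$.
Choose $\cl S\supseteq F$ with a sufficient family. List the pairs $(\pi,\xi)$,
where $\pi$ is in the family and $\xi$ is in a countable dense subset of its
Hilbert space, as a sequence $(\pi_m,\xi_m)$ in which each pair occurs infinitely
often.

Put $c_0:=1$. Given $c_{m-1}\in\cl S$, apply Lemma~\ref{le:step} to $\pi_m$, $F$,
the vector $\pi_m(c_{m-1})\xi_m$ and $2^{-m}\epsilon$. We obtain $\Phi_m$ and
$k_m$, and we put $c_m:=k_mc_{m-1}$. The sequence $c_m^*c_m$ decreases, and it
tends strongly to $0$ in each representation of the family. So its infimum in $B$
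is $0$. The c.p.\ maps
$$\Theta_N(x):=\sum_{m\le N}c_{m-1}^*\Phi_m(x)c_{m-1}$$
satisfy, by telescoping,
\begin{equation}\label{eq:tele}
\Theta_N(1)\le1,\qquad\|\Theta_N(a)+c_N^*ac_N-a\|\le\epsilon\quad(a\in F).
\end{equation}
For $x\ge0$ let $\Theta(x)$ be the supremum in $B$ of the $\Theta_N(x)$, and
extend $\Theta$ linearly. From \eqref{eq:tele} we get
$a-\epsilon-c_N^*c_N\le\Theta(a)\le a+\epsilon$ for all $N$. Hence
$\|\Theta(a)-a\|\le\epsilon$ for $a\in F$.

To see that $\Theta$ is c.p., note that $\Theta-\Theta_N$ is positive and that
$d_N:=\Theta(1)-\Theta_N(1)$ decreases to $0$. Write a given
$X\in M_n(B(\cl H))_+$ as a finite sum of tensors $x\otimes\alpha$, with $x$
self-adjoint and $\alpha\in M_n$ positive. This shows that
$\Theta^{(n)}(X)\ge\Theta_N^{(n)}(X)-\gamma d_N\otimes1_n$ for a constant
$\gamma$ independent of $N$. So for every column $b$ over $B$ we have
$b^*\Theta^{(n)}(X)b\ge-\gamma\sum_ib_i^*d_Nb_i$ for all $N$, and therefore
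$b^*\Theta^{(n)}(X)b\ge0$. Thus $\Theta^{(n)}(X)\ge0$. Since $\Theta(1)\le1$,
these maps form the required net.

A point-weak$^*$ cluster point of the net is a weak expectation. If $A$ is finite
dimensional and $u:A\to B$, then Wittstock's theorem for $B(\cl H)$ gives
$\|\Theta_\alpha u\|_{dec}\le\|u\|_{cb}$. On maps from $A$, the decomposable norm
is equivalent to the operator norm, so $\|\Theta_\alpha u-u\|_{dec}\to0$.
\end{proof}

Recall that the regular monotone completion $\overline A$ of a unital
$C^*$-algebra $A$ is monotone complete, and that each of its self-adjoint
elements is the supremum of the elements of $A$ below it \cite{H2}.

\begin{cor}
If $A$ is a separable unital $C^*$-algebra, then $\overline A$ satisfies the
conclusions of Proposition~\ref{pr:wep}. In particular, it has the weak
expectation property.
\end{cor}
\begin{proof}
Let $\cl S$ be separable with $A\subseteq\cl S\subseteq\overline A$, and let
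$(\pi_j)$ be a countable separating family of irreducible representations of
$\cl S$. Suppose that $(a_m)$ decreases in $\cl S_+$, with infimum $x$, and that
$\pi_j(a_m)\to0$ strongly for all $j$. If $a\in A_{sa}$ and $a\le x$, then
$\pi_j(a)\le0$ for all $j$, so $a\le0$. Hence $x=0$, and the family is
sufficient.
\end{proof}

We now describe the generic dynamics factor. Let $\Gamma$ be the free group on
two generators, with neutral element $e$, acting by translation on
$X:=\{0,1\}^\Gamma$. Let $\cl B$ be the $C^*$-algebra of bounded functions
$X\to B(\ell^2\Gamma)$ with Borel matrix entries, where functions that agree off
a meagre set are identified. Let $M\subseteq\cl B$ consist of those $b$ for
which, off a meagre set,
\begin{equation}\label{eq:equiv}
b(\omega)_{sg,tg}=b(g\omega)_{s,t}\qquad(s,t,g\in\Gamma).
\end{equation}
Suprema of bounded increasing sequences in $M$ are computed pointwise. The
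algebra $M$ contains the left translations $\lambda_g$ as constant functions. It
also contains $C(X)$, where $f$ acts at $\omega$ as the diagonal operator with
entries $f(s\omega)$. This is the monotone crossed product of the Dixmier algebra
by $\Gamma$. It is a small monotone complete factor of type III, and up to
isomorphism it does not depend on the choice of a countable group and a
generically free, generically ergodic action on a perfect Polish space
\cite{SWW,SW2}.

That hyperfinite monotone complete factors need not be injective is known; see
\cite{SW1,SW2}. We include a short proof for $M$.

\begin{thm}\label{th:generic}
The generic dynamics factor $M$ has the weak expectation property, and
$\|u\|_{dec}=\|u\|_{cb}$ for every map $u$ from a finite dimensional
$C^*$-algebra into $M$. However, $M$ is not injective, and there is a completely
bounded map $\cl K\to M$ that is not decomposable.
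\end{thm}
\begin{proof}
Let $\cl S\subseteq M$ be a separable $C^*$-subalgebra that contains $C(X)$ and
all $\lambda_g$. Choose representatives for a countable dense $*$-subalgebra over
$\bb Q+i\bb Q$. Borel functions are continuous on dense $G_\delta$ sets. So there
is an invariant dense $G_\delta$ set $X_0\subseteq X$ such that evaluation at each
$\omega\in X_0$ defines a representation $\pi_\omega$ of $\cl S$, given by the
formulas above on $C(X)$ and the $\lambda_g$, and such that the entries of
$\pi_\omega(a)$ are continuous on $X_0$ and satisfy \eqref{eq:equiv} there.

Choose $\omega_0\in X_0$ with trivial stabilizer and dense orbit. Then
$\pi_{\omega_0}(C(X))$ generates the diagonal operators, so $\pi_{\omega_0}$ is
irreducible. Suppose that $(a_m)$ decreases in $\cl S_+$ and that
$\pi_{\omega_0}(a_m)\to0$ strongly. The continuous functions
$\omega\mapsto\pi_\omega(a_m)_{e,e}$ on $X_0$ decrease to $0$ on the orbit of
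$\omega_0$, and hence on a dense $G_\delta$ set. By \eqref{eq:equiv}, the same is
true of every diagonal entry, so $\inf a_m=0$. Thus $\{\pi_{\omega_0}\}$ is
sufficient, and Proposition~\ref{pr:wep} gives the first assertion.

Suppose that $M$ were injective, and let $E:\cl B\to M$ be a conditional
expectation. For $W\subseteq\Gamma$, regard $1_W$ as a constant diagonal element
of $\cl B$, and set $\mu(W):=E(1_W)_{e,e}$. Then $\mu$ is positive and finitely
additive, $\mu(\Gamma)=1$, and $\mu(gW)(\omega)=\mu(W)(g^{-1}\omega)$ off a
meagre set.

For each of the four letters $c$, let $W_c$ be the set of reduced words that
begin with $c$. These sets are disjoint. So there are a letter $c$ and a non-empty
cylinder set $U$ with $\mu(W_c)\le1/4$ on $U$, off a meagre set. Let
$g=cd^nc^{-1}$, where $d\ne c^{\pm1}$ is a letter. Then $W_c\cup gW_c=\Gamma$, and
$U\cap gU\ne\emptyset$ if $n$ is large. At a generic point of $U\cap gU$ we get
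$1\le\mu(W_c)+\mu(gW_c)\le1/2$, which is absurd. So $M$ is not injective, and the
last assertion follows from Theorem~\ref{th:aw}.
\end{proof}

\begin{remark}
Smallness was used three times: to select countably many upper bounds in
Corollary~\ref{co:seq}, to produce a trace in Lemma~\ref{le:trace}, and to bound
orthogonal families of projections in Proposition~\ref{pr:baer}. For von Neumann
algebras it is unnecessary, by Haagerup's theorem. We do not know whether (2)
implies (1) in Theorem~\ref{th:main} for every unital $C^*$-algebra.
\end{remark}

\end{document}
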